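# Turing Kernelization Lower Bounds By Parameter Descent

Claude

*Autonomous unpublished manuscript*

**Abstract**

We introduce *parameter descent*, a framework for proving lower bounds on Turing kernels that ask any number of adaptive queries. Cross-composition does not exclude such algorithms, and for the central problems of the area their absence has only been conjectured. We derive it from FPT ≠ W[1] for Turing kernels that keep the parameter from growing by more than a lower-order term.

Unless FPT = W[1], none of the following problems has a polynomial Turing kernel whose queries have parameter at most $k+o(k/\log k)$: SET COVER and EXACT COVER parameterized by the size of the universe, STEINER TREE parameterized by the size of the tree, and CLIQUE and HITTING SET parameterized by $t\log n$, where $t$ is the solution size. For queries of parameter at most $k$ the bounds hold even against queries of size $2^{o(k^{1/3})}$, and polynomial size is also excluded by the Satisfiability Hypothesis of Stearns and Hunt. For two further problems we allow the parameter to grow linearly and almost quadratically, respectively. Turing kernels with arbitrary polynomial growth of the parameter are not ruled out.

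## 1 Introduction

A *kernel* for a parameterized problem replaces an instance $(x,k)$, in polynomial time, by an equivalent instance whose size depends only on $k$. The limits of kernels are well understood. The compositions of Bodlaender et al. [2] and the cross-compositions of Bodlaender, Jansen and Kratsch [3], together with theorems of Fortnow and Santhanam [13] and Drucker [10], exclude polynomial kernels for many problems unless NP ⊆ coNP/poly. Fomin and Golovach [12] recently weakened the assumption to NP ≠ coNP for deterministic kernels and compositions.

These results leave a loophole, which is visible in [3] itself. CLIQUE parameterized by a vertex cover has no polynomial kernel, but it can be solved through polynomially many small instances. A polynomial-time algorithm that has small instances solved by an oracle is called a *Turing kernel*. Polynomial Turing kernels exist for several problems without polynomial kernels [1], and some of them choose each query in the light of earlier answers [17].

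Hermelin et al. [16] organized the question of which problems have polynomial Turing kernels into a hierarchy of classes WK[$i$]. They conjectured that no WK[1]-hard problem has one. The conjecture has not been derived from a standard hypothesis. There are lower bounds for Turing kernels that combine their answers by a single AND or OR [4], and for problems built by diagonalization [25]. One can also argue by comparing running times, if small instances are known to be much easier than large ones. Marx, Pilipczuk and Pilipczuk [19] used such a gap against parameter-preserving kernels for planar STEINER TREE. No such gap is known for SET COVER, or for STEINER TREE in general graphs.

**Our contribution.** We prove lower bounds for Turing kernels with no restriction on the number of queries, their adaptivity, or the use made of the answers. We do restrict the *overhead*, the amount by which the parameter of a query may exceed that of the input. Overhead zero is the usual case in practice. The Turing kernel for CLIQUE in [3] has overhead zero, as does any algorithm for SET COVER whose queries are obtained by deleting sets and elements.

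Assuming FPT ≠ W[1], we exclude polynomial Turing kernels of overhead $o(k/\log k)$ for

- SET COVER and EXACT COVER, parameterized by the number of elements (Theorem 2);
- STEINER TREE, parameterized by the number of vertices of the tree (Theorem 3);
- CLIQUE and HITTING SET, parameterized by $t\log n$ (Theorem 4).

The first four of these problems are WK[1]-complete and the last is WK[2]-complete [16]. To our knowledge, these are the first lower bounds for their adaptive Turing kernels under a standard hypothesis. For a constraint satisfaction problem we allow linear overhead (Theorem 5). For the halting problem of nondeterministic Turing machines we allow overhead $k^{2-\varepsilon}$ (Theorem 6). We do not use the Exponential Time Hypothesis, which has been refuted [6, 23].

The framework rests on the observation that a *small* instance wastes part of its parameter. In a SET COVER instance with $n$ elements and polynomially many sets, either the solution can be guessed cheaply, or it has many sets. In the second case the sets can be grouped in many ways, and this freedom lets us remove about $n/\log n$ elements at little cost. The step makes the instance larger and cannot be repeated on its own. A Turing kernel, however, turns the result into small instances again. Alternating the two gives a subexponential algorithm.

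Alternating a kernel with a reduction that lowers the parameter is an idea of Chen, Flum and Müller [5], developed by Fernau et al. [11] under the name *diminishers*. It excludes ordinary kernels of overhead zero unless P = NP. The argument does not carry over to Turing kernels, because every round branches into polynomially many queries, and lowering the parameter by one per round then yields nothing beyond brute force. We need reductions whose gain in the parameter is much larger than the logarithm of their cost. Constructing them is the main work of this paper.

Our results fall short of the conjecture of Hermelin et al. A general polynomial Turing kernel may increase the parameter polynomially. For the same reason our bounds do not spread along polynomial parameter transformations.

**Organization.** Section 2 defines Turing kernels and recalls the hypotheses that we use. Section 3 presents the framework. Section 4 applies it and then treats larger overhead. Section 5 lists what remains open.

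## 2 A review of Turing kernels and hardness assumptions

Logarithms are binary, $[n]=\{1,\dots,n\}$, and all algorithms are deterministic. A parameterized problem is a set $\mathcal Q\subseteq\Sigma^*\times\mathbb N$. Malformed instances are rejected at once and are not discussed further. Every $o(\cdot)$ is effective, meaning that the threshold belonging to a given ratio is computable.

### 2.1 Turing Kernels

Let $q,\gamma\colon\mathbb N\to\mathbb N$ be nondecreasing and computable in time polynomial in their argument, with $q(k)\ge\log(k+2)$.

**Definition 1** (Turing kernel, size, overhead)**.** A *Turing kernel for $\mathcal Q$ of size $2^q$ and overhead $\gamma$* is an algorithm with an oracle for $\mathcal Q$ that decides each instance $(x,k)$ in time polynomial in $|x|+k$, such that every query $(y,\ell)$ satisfies
$$|y|+\ell\le 2^{q(k)}\qquad\text{and}\qquad \ell\le k+\gamma(k).$$
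It is *polynomial* if $q(k)=O(\log k)$. It is *nearly proper* if $q(k)=o(k^{1/3})$ and $\gamma(k)q(k)=o(k)$.

Every polynomial Turing kernel of overhead $o(k/\log k)$ is nearly proper. So is every Turing kernel of size $2^{o(k^{1/3})}$ and overhead zero.

### 2.2 Hypotheses and Reductions

Our main hypothesis is FPT ≠ W[1]. It says that $r$-cliques in $N$-vertex graphs cannot be detected in time $f(r)N^{O(1)}$ for a computable $f$. We also use the *Satisfiability Hypothesis* (SH) of Stearns and Hunt [24], which has been proposed as a replacement for the Exponential Time Hypothesis [20]. It says that for no $\eta>0$ can satisfiability of CNF formulas of length $L$ be decided in time $2^{O(L^{1-\eta})}$.

**Definition 2** (subexponential problem)**.** A problem $\mathcal Q$ is *subexponential* if there are a constant $C$, a computable function $f$, and an algorithm that, given $(x,k)$ and a positive integer $\lambda$, decides the instance in time $f(\lambda)\,2^{k/\lambda}(|x|+k)^C$.

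The constant $C$ must not depend on $\lambda$. We consider two hardness conditions on $\mathcal Q$.

> **"H1":** Given an $N$-vertex graph and $2\le r\le N$, one can construct in polynomial time an instance of $\mathcal Q$ with parameter $O(r^3\log N)$ that is YES exactly when the graph has an $r$-clique.
>
> **"H2":** Given a CNF formula of length $L$, one can construct in polynomial time an instance of $\mathcal Q$ with parameter $O(L\log L)$ that is YES exactly when the formula is satisfiable.

The next lemma is standard; Molter [21] uses arguments of this kind for other problems.

**Lemma 1.** *If $\mathcal Q$ satisfies H1 and is subexponential, then FPT = W[1]. If $\mathcal Q$ satisfies H2 and can be decided in time $2^{O(k^{1-\eta})}|x|^{O(1)}$ for some $\eta>0$, then SH fails.*

*Proof.* For the first claim take $\lambda=r^3$, so that $2^{k/\lambda}=N^{O(1)}$. For the second we may assume $\eta<1$, and then $(L\log L)^{1-\eta}=O(L^{1-\eta/2})$. □

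## 3 Parameter descent

### 3.1 The Basic Framework

In the following definition $\mu$ bounds the logarithm of the input size, and $\lambda$ is the desired ratio of gain to cost.

**Definition 3** (descent)**.** A *descent* for $\mathcal Q$ is an algorithm for which there is a constant $a\ge1$ with the following property. The input consists of integers $\lambda\ge2$ and $\mu\ge1$ and an instance $(x,k)$ with
$$|x|+k\le2^\mu\qquad\text{and}\qquad k\ge a\lambda^3\mu^3 .$$
In time $2^{k/\lambda+a\lambda\mu^2}$ the algorithm outputs a possibly empty list of instances $(x_i,k_i)$ such that:

> **"OR":** The input is YES if and only if some $(x_i,k_i)$ is YES.
>
> **"SB":** Every output satisfies $|x_i|+k_i\le2^{a\lambda\mu^2}$.
>
> **"PD":** Every output has *drop* $k-k_i\ge k/(a\lambda^3\mu)$.
>
> **"NB":** For every $d$, at most $2^{d/\lambda+a\lambda\mu^2}$ outputs have drop exactly $d$.

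**Remark 1.** Increasing $a$ weakens every requirement. In applications it therefore suffices to prove the bounds with $O(\cdot)$ in place of $a$, and we may assume that $k/(\lambda^3\mu^3)$ exceeds any fixed constant.

**Theorem 1.** *Suppose that $\mathcal Q$ can be decided in time $2^{O(k)}|x|^{O(1)}$, has a descent, and has a Turing kernel of size $2^q$ and overhead $\gamma$. Then there are a constant $C$ and an algorithm that decides an instance $(x,K)$ in time $2^{CK/\lambda}(|x|+K)^C$, given an integer $\lambda\ge2$ such that, with $\mu:=q(2K)$,*
$$C\lambda^6\mu^3\le K\qquad\text{and}\qquad C\lambda^4\mu\,\gamma(2K)\le K. \tag{1}$$

*Proof.* Let $a$ be the constant of the descent, and put
$$E:=a\lambda\mu^2,\qquad D:=\frac{K}{a\lambda^4\mu}.$$
Choose a constant $b$ such that the Turing kernel takes at most $2^{bE}$ steps on inputs of size at most $2^E$. Let $C\ge a^2(b+4)$. Then (1) gives
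$$\gamma(2K)\le D/2,\qquad \mu\le E\le K/\lambda,\qquad D/\lambda\ge(b+4)E. \tag{2}$$

Call an instance $(y,k)$ *small* if $|y|+k\le2^\mu$ and $k\le2K$. We solve a small instance recursively.

1. If $k\le K/\lambda$, run the single-exponential algorithm.
2. Otherwise $k\ge a\lambda^3\mu^3$ by (1). Run the descent, and run the Turing kernel on each of its outputs, answering every query recursively. Accept if one of these runs accepts.

An output in Step 2 has drop $d\ge k/(a\lambda^3\mu)\ge D$. Its parameter is at most $2K$, so the queries made on it have size at most $2^\mu$. By (2) their parameter is at most
$$k-d+\gamma(2K)\le k-d/2 .$$
The queries are therefore small and have a smaller parameter. By induction they are all answered correctly, and by OR so is $(y,k)$. This holds however the queries depend on earlier answers.

**Running time.** By (2) we can choose $B=2^{O(K/\lambda)}$ such that Step 1 takes time at most $B$ and $2^{E+1}\le B$. We show by induction on $k$ that a small instance is solved in time at most $B\,2^{4k/\lambda}$.

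In Step 2 the descent takes time at most $2^{k/\lambda+E}\le\frac12B\,2^{4k/\lambda}$. An output of drop $d$ causes at most $2^{bE}$ steps, each of which may be a recursive call. By NB and the induction hypothesis, the total time spent on the outputs is at most
$$\sum_{D\le d\le k}2^{d/\lambda+E}\cdot2^{bE}\cdot2B\,2^{4(k-d/2)/\lambda}
=2B\,2^{4k/\lambda}\sum_{D\le d\le k}2^{(b+1)E-d/\lambda}.$$
The last sum has at most $k\le2^E$ terms. By (2) it is at most $2^{(b+2)E-D/\lambda}\le2^{-2E}\le\frac14$. This completes the induction.

Finally, run the Turing kernel on $(x,K)$. Since $\gamma(K)\le K$, all its queries are small. Answering them as above takes total time $B\,2^{8K/\lambda}(|x|+K)^{O(1)}$. The theorem follows after enlarging $C$. □

### 3.2 Lower bounds from a descent

**Corollary 1.** *Suppose that $\mathcal Q$ can be decided in time $2^{O(k)}|x|^{O(1)}$, satisfies H1 and H2, and has a descent. Then:*

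1. *$\mathcal Q$ has no nearly proper Turing kernel unless FPT = W[1];*
2. *for every $\eta>0$, $\mathcal Q$ has no polynomial Turing kernel of overhead $O(k^{1-\eta})$ unless SH fails.*

*Proof.* For a nearly proper Turing kernel and any $\lambda\ge2$, condition (1) holds for all $K$ above a computable threshold $K_0(\lambda)$. Below the threshold we use the single-exponential algorithm. After rescaling $\lambda$, Theorem 1 shows that $\mathcal Q$ is subexponential.

For the second claim assume $\eta\le1$ and take $\lambda=\lfloor K^{\eta/7}\rfloor$. As $\mu=O(\log K)$, condition (1) holds for all large $K$. The running time is then $2^{O(K^{1-\eta/7})}|x|^{O(1)}$.

Lemma 1 completes both cases. □

## 4 Our lower bounds

For each of the five problems we check the hardness conditions, which is routine, and then construct a descent.

### 4.1 A common source problem

> TABLE CSP
> **Instance:** Constraints over Boolean variables. Each constraint $c$ has a nonempty set $S_c$ of variables and a list of allowed assignments to $S_c$, called its *entries*.
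> **Parameter:** The width $w:=\sum_c|S_c|$.
> **Question:** Is there an assignment to the variables that every constraint allows?

Let $g\le w$ be the number of constraints and $h$ the total number of entries.

**Lemma 2.** *If TABLE CSP reduces to $\mathcal Q$ in polynomial time with parameter $O(w+g\log(h+2))$, then $\mathcal Q$ satisfies H1 and H2.*

*Proof.* To find an $r$-clique, name each of its vertices by $\lceil\log N\rceil$ variables. For every two of the $r$ names, add a constraint that lists the ordered pairs of adjacent vertices. Then $w=O(r^2\log N)$, $g\le r^2$ and $h\le r^2N^2$.

A CNF formula of length $L$ is equisatisfiable with a 3-CNF formula that has $O(L)$ clauses. Taking the clauses as constraints gives $w,g,h=O(L)$. □

We test consistency in the style of Dom et al. [8]. For each variable $v$, arrange the constraints that contain it in a cycle. Each step from $c$ to its successor $c'$ gives a *link* $(v,c,c')$, where $c=c'$ is possible. There are $w$ links. A choice of one entry $\alpha_c$ per constraint *satisfies* this link if $\alpha_c(v)=1$ or $\alpha_{c'}(v)=0$, that is, if $\alpha_c(v)\ge\alpha_{c'}(v)$.

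**Observation 1.** All links are satisfied if and only if the chosen entries agree on every variable. In that case exactly one of the two alternatives holds for each link.

### 4.2 Set Cover and Exact Cover

> SET COVER
> **Instance:** A universe $U$, a family $\mathcal F$ of subsets of $U$, and an integer $t$.
> **Parameter:** $k:=|U|$.
> **Question:** Can $U$ be covered by at most $t$ members of $\mathcal F$?

EXACT COVER has no budget $t$ and asks for a partition of $U$ into members of $\mathcal F$. Dynamic programming solves both problems in time $2^k|x|^{O(1)}$.

Our descent guesses the large sets of a solution and merges the others in twos. It then identifies many pairs of elements, each of which is covered by a single merged set. Merging sets is a device of Cygan et al. [7], and large sets are treated separately by Nederlof [22]. The freedom to reorder a solution was exploited algorithmically by Koivisto [18].

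**Lemma 3.** *SET COVER and EXACT COVER have descents.*

*Proof.* We begin with SET COVER. We may assume $t\le k$, and we add $\emptyset$ to $\mathcal F$. A solution can then be viewed as a sequence of exactly $t$ sets, and $|\mathcal F|\le2^{2\mu}$. Put $\Delta:=2\lambda\mu$.

1. Enumerate all sequences of $j\le t$ members of $\mathcal F$, including the empty sequence, in which every set covers at least $\Delta$ elements missed by its predecessors. If $t-j$ is odd, append one further member of $\mathcal F$ in all possible ways. For each resulting sequence let $U'$ be the set of uncovered elements and $t'$ the remaining budget, which is even. Let
$$\mathcal F':=\{A\cap U' : A\in\mathcal F,\ |A\cap U'|<\Delta\}.$$
Call $(U',\mathcal F',t')$ a *residual instance*.

2. If $|U'|\le k/2$, output the residual instance.

3. Otherwise choose a prime $p$ with $32\lambda^2\Delta\le p\le64\lambda^2\Delta$, and put
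$$\beta:=2\Delta/p\le 1/(16\lambda^2),\qquad s:=\lfloor|U'|/(2p)\rfloor .$$
By Remark 1, $s\ge k/(8p)$. Fix pairwise disjoint two-element sets $\pi_{i,z}\subseteq U'$ for $i\in[s]$ and $z\in\mathbb F_p$.

   Let $e$ be least with $p^e\ge s$, and identify $[s]$ with a subset of $\mathbb F_p^e$. Let $\mathcal H$ be the family of all affine maps $\mathbb F_p^e\to\mathbb F_p$. It has at most $sp^2$ members, and a uniformly random member takes uniform, pairwise independent values.

   For every $\varphi\in\mathcal H$ and every $J\subseteq[s]$ with $|J|\le\beta s$, let
$$P:=\{\pi_{i,\varphi(i)} : i\in[s]\setminus J\},$$
and output the following instance. Its universe arises from $U'$ by replacing each pair in $P$ by a single element. For all $A,B\in\mathcal F'$ it has a set that consists of the unpaired elements of $A\cup B$ and the pairs of $P$ contained in $A\cup B$. Its budget is $t'/2$.

We first verify OR. A solution of an output of Step 3 expands into a cover of $U'$ by at most $t'$ members of $\mathcal F'$. A solution of a residual instance, together with its sequence, gives a solution of the input.

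Conversely, take a solution of the input. Repeatedly pick one of its sets that covers at least $\Delta$ new elements. When this is no longer possible, pick one more set if the number of remaining sets is odd. This sequence occurs in Step 1. The remaining sets give a cover $A_1,\dots,A_{t'}\in\mathcal F'$ of $U'$. If Step 2 applies, we are done.

Otherwise assign to each $u\in U'$ an *owner*, an index $j$ with $u\in A_j$. Two different pairs *conflict* if an element of one and an element of the other have the same owner. Each index owns fewer than $\Delta$ elements, so each pair conflicts with fewer than $2\Delta$ others.

For a random $\varphi\in\mathcal H$, call $i$ *bad* if $\pi_{i,\varphi(i)}$ conflicts with $\pi_{i',\varphi(i')}$ for some $i'\ne i$. By pairwise independence,
$$\Pr[i\text{ is bad}]\le p\cdot2\Delta\cdot p^{-2}=\beta .$$
Hence some $\varphi$ has at most $\beta s$ bad indices. Taking $J$ to be the set of these indices gives a family $P$ without conflicts.

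For every pair in $P$ whose elements have different owners, match these two owners. No index is matched twice. Since $t'$ is even, we can extend this to a perfect matching of $[t']$. Each pair in $P$ now lies in $A_j\cup A_{j'}$ for some matched $j,j'$. The $t'/2$ corresponding sets solve the output for $\varphi$ and $J$.

It remains to check the bounds. Every output has size $2^{O(\mu)}$, which gives SB. Write the drop as $d_1+d_2$, where $d_1:=k-|U'|$, and $d_2$ is $0$ in Step 2 and $|P|$ in Step 3. In Step 2 we have $d_1\ge k/2$. In Step 3 we have $d_2\ge s/2\ge k/(16p)$, and $p\le128\lambda^3\mu$. This gives PD.

A residual instance with a given $d_1$ has $j\le d_1/\Delta$. The number of such instances is therefore at most
$$2^{2\mu d_1/\Delta+O(\mu)}=2^{d_1/\lambda+O(\mu)} .$$
The binary entropy function satisfies $H(\beta)\le2\sqrt\beta\le1/(2\lambda)$. So in Step 3 a residual instance yields at most $sp^2\,2^{s/(2\lambda)}$ outputs, and $s/2\le d_2$ for each of them. Summing over $d_1$ shows that at most $2^{d/\lambda+O(\mu+\log\lambda)}$ outputs have drop $d$. This gives NB. The time bound follows, since $d\le k$ and the enumeration takes time $2^{O(\mu+\log\lambda)}$ per output.

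For EXACT COVER we make two changes. In Step 1 we enumerate sequences of pairwise disjoint sets of size at least $\Delta$, and let $\mathcal F'$ consist of the members of $\mathcal F$ that lie in $U'$ and have size below $\Delta$. In Step 3 we use only disjoint $A,B\in\mathcal F'$ whose union contains both or neither of the elements of each pair in $P$.

An exact cover of an output expands into one of the input. Conversely, given an exact cover, choose a conflict-free $P$ as above. Unite the two owners of each pair whose owners differ, and unite every other set with $\emptyset$. None of these unions splits a pair of $P$, so they form an exact cover of the output. The bounds are unchanged. □

**Theorem 2.** *SET COVER and EXACT COVER have no nearly proper Turing kernels unless FPT = W[1]. For every $\eta>0$, they have no polynomial Turing kernels of overhead $O(k^{1-\eta})$ unless SH fails.*

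*Proof.* Given an instance of TABLE CSP, let the universe consist of its constraints and its links. For each entry $\alpha$ of a constraint $c$, add a set that contains $c$, the links $(v,c,\cdot)$ with $\alpha(v)=1$, and the links $(v,\cdot,c)$ with $\alpha(v)=0$. A cover by $g$ sets, and likewise an exact cover, chooses one entry per constraint. By Observation 1, either kind of cover exists exactly when the instance is satisfiable. The universe has at most $2w$ elements. Now apply Lemmas 2 and 3 and Corollary 1. □

### 4.3 Steiner Tree

> STEINER TREE
> **Instance:** A graph $G$, a nonempty set $R\subseteq V(G)$ of terminals, and an integer $t$.
> **Parameter:** $k:=|R|+t$.
> **Question:** Is there a set $P\subseteq V(G)\setminus R$ with $|P|\le t$ such that $G[R\cup P]$ is connected?

The algorithm of Dreyfus and Wagner [9] solves the problem in time $3^{|R|}|x|^{O(1)}$. Our descent replaces connected groups of solution vertices by single vertices. A star cannot be cut into such groups, so we first turn a few vertices into terminals, an idea that also appears in the algorithm of Fuchs et al. [14].

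For a set $X\subseteq V(G)$, let $H_X$ be the graph on $V(G)\setminus X$ in which two vertices are adjacent if they are adjacent in $G$ or have neighbors in a common component of $G[X]$.

**Lemma 4.** *Let $\Delta\ge4$, and let $P$ be a solution of size $\tau\ge8$. There is a set $Z\subseteq P$ with $|Z|\le2\tau/\Delta$ such that $P\setminus Z$ can be partitioned into sets that are connected in $H_{R\cup Z}$ and have between $4$ and $7\Delta$ vertices.*

*Proof.* Since $G[R\cup P]$ is connected, so is $H_R[P]$. Let $T$ be a spanning tree of $H_R[P]$, and let $Z$ be its set of vertices of degree at least $\Delta$. Then $|Z|\le2\tau/\Delta\le\tau/2$.

Consider a component $Y$ of $T[Z]$. Its vertices lie in a single component of $G[R\cup Z]$, and every $T$-neighbor of $Y$ outside $Z$ has a $G$-neighbor in that component. These $T$-neighbors thus form a clique in $H_{R\cup Z}$. Delete $Y$ from $T$ and join them by a path. Doing this for every $Y$ gives a connected subgraph of $H_{R\cup Z}$ with vertex set $P\setminus Z$ and maximum degree at most $2\Delta$. It has at least four vertices.

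Root a spanning tree of this subgraph. Repeatedly cut off the subtree of a lowest vertex whose subtree has at least four vertices. Each part has at most $6\Delta+1$ vertices. At most three vertices remain at the end, and we add them to an adjacent part. □

**Lemma 5.** *STEINER TREE has a descent.*

*Proof.* First test all sets $P$ of size at most $\min(t,k/(\lambda\mu))$. This takes time $2^{k/\lambda+O(\mu)}$. If one of them is a solution, output only a YES-instance with parameter $1$.

Otherwise put $\Delta:=8\lambda\mu$, and enumerate

- all integers $\tau$ with $k/(\lambda\mu)<\tau\le t$;
- all sets $Z\subseteq V(G)\setminus R$ with $|Z|\le2\tau/\Delta$;
- all nondecreasing sequences $a_1,\dots,a_r$ of integers between $4$ and $7\Delta$ with sum $\tau-|Z|$.

For each choice let $R':=R\cup Z$, and build a graph $G'$ as follows.

1. Start with $G[R']$ and add new vertices $z_1,\dots,z_r$. These vertices and those of $R'$ are the terminals.
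2. For every $i\in[r]$ and every set $Q$ of $a_i$ vertices that is connected in $H_{R'}$, add a vertex $(i,Q)$. Join it to $z_i$ and to every vertex of $R'$ that has a $G$-neighbor in $Q$.
3. Join $(i,Q)$ and $(i',Q')$ if $i\ne i'$ and $G$ has an edge between $Q$ and $Q'$.

Output $G'$ with budget $r$.

Suppose that the input has a solution $P$. Its size $\tau$ exceeds $k/(\lambda\mu)$, so $\tau\ge8$ by Remark 1. Lemma 4 provides $Z$ and parts $Q_1,\dots,Q_r$, which we order by size. Contracting each $Q_i$ in $G[R\cup P]$ and attaching $z_i$ to it gives a connected subgraph of the corresponding $G'$. So that output is YES.

Conversely, suppose that an output has a solution. The terminals $z_i$ have disjoint neighborhoods, and each of them needs a neighbor. The solution therefore consists of exactly one vertex $(i,Q_i)$ for every $i$. The $z_i$ are leaves, so $R'$ and the vertices $(i,Q_i)$ induce a connected graph.

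Let $P':=\bigcup_iQ_i$. Each $Q_i$ is connected in $H_{R'}$ and hence lies in one component of $G[R'\cup P']$. Each edge of the connected graph just mentioned comes from an edge of $G[R'\cup P']$. Thus $G[R'\cup P']$ is connected. As $|Z\cup P'|\le\tau\le t$, the input is YES. This proves OR.

An output has size $2^{O(\Delta\mu)}=2^{O(\lambda\mu^2)}$, which gives SB. Since $r\le(\tau-|Z|)/4$ and $|Z|\le\tau/2$, its parameter is
$$|R|+|Z|+2r\le|R|+\tfrac12(\tau+|Z|)\le|R|+\tfrac34\tau .$$
The drop $d$ therefore satisfies $d\ge\tau/4\ge k/(4\lambda\mu)$, which gives PD.

For a given $\tau$ there are at most $2^{\tau/(4\lambda)+O(\mu)}$ sets $Z$, and at most $(k+1)^{7\Delta}=2^{O(\lambda\mu^2)}$ sequences. Only values $\tau\le4d$ contribute outputs of drop $d$. This gives NB and the time bound. □

**Theorem 3.** *STEINER TREE has no nearly proper Turing kernel unless FPT = W[1]. For every $\eta>0$, it has no polynomial Turing kernel of overhead $O(k^{1-\eta})$ unless SH fails.*

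*Proof.* Take the incidence graph of the SET COVER instance from Theorem 2, and add a root adjacent to all sets. Let the root and the elements be the terminals, and let $t:=g$. The instance is equivalent and has parameter at most $3w+1$. Now apply Lemmas 2 and 5 and Corollary 1. □

### 4.4 Clique and Hitting Set

> CLIQUE PARAMETERIZED BY $t\log n$
> **Instance:** A graph on the vertex set $[n]$, where $n\ge2$, and an integer $t$.
> **Parameter:** $k:=\lceil t\log n\rceil$.
> **Question:** Is there a clique on $t$ vertices?

HITTING SET PARAMETERIZED BY $t\log n$ asks whether at most $t$ elements of $[n]$ meet every set of a given family, and has the same parameter. Brute force solves both problems in time $2^k|x|^{O(1)}$. Note that a Turing kernel of overhead zero may ask for much larger solutions than the input does, since its queries have far fewer vertices.

The waste in a small instance is now that $t\log n$ bits describe an ordered solution, whereas an unordered one suffices.

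**Lemma 6.** *CLIQUE and HITTING SET parameterized by $t\log n$ have descents.*

*Proof.* If $t>n$, the answer is immediate, and we output either a fixed YES-instance or nothing. Otherwise it suffices to consider solutions of size exactly $t$. Since $\log n\le\mu$, we have $t\ge k/(2\mu)$. By Remark 1 we may therefore assume $t\ge200\lambda\mu^2$. Put
$$m:=12\lambda\mu,\qquad \ell:=\lceil\mu nm/t\rceil .$$

Enumerate all partitions of $[n]$ into intervals $I_1,\dots,I_r$ of length at most $\ell$, together with integers $0\le t_i\le\min(m,|I_i|)$ that sum to $t$, subject to
$$rm\le t+t/\mu+m. \tag{3}$$
Here $r\ge t/m\ge2$, and (3) implies $r\le3t/m$. For each choice let $V_i$ be the set of all pairs $(i,Q)$ with $Q\subseteq I_i$ and $|Q|=t_i$. Output an instance on $\bigcup_iV_i$ with solution size $r$, defined as follows.

- For CLIQUE, join $(i,Q)$ and $(i',Q')$ if $i\ne i'$ and $Q\cup Q'$ is a clique.
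- For HITTING SET, include every $V_i$ as a set. For each input set $A$, also include the set of all $(i,Q)$ with $Q\cap A\ne\emptyset$.

A solution of an output picks one pair from each $V_i$, and the union of the picked sets solves the input.

Conversely, let $S$ be a solution of the input. Scan $[n]$ from left to right, and close the current interval as soon as it has length $\ell$ or contains $m$ elements of $S$. This produces at most $t/m+n/\ell+1$ intervals, so (3) holds. With $t_i:=|S\cap I_i|$, the pairs $(i,S\cap I_i)$ solve the corresponding output. This proves OR.

Since $t_i\le m\le\ell$, an output has
$$n'\le r\,(e\ell/m)^m\le2^\mu(6\mu n/t)^m$$
vertices or elements. This gives SB. Put $X:=\log(6\mu n/t)$, so that $0<X\le\mu$. By (3) and the bounds $r\mu\le t$ and $m\mu\le t$, the new parameter is at most
$$r\mu+rmX+1\le tX+4t= t\log n-t\log\frac{t}{6\mu}+4t\le k-t .$$
The last step uses $t\ge192\mu$. So the drop is at least $t\ge k/(2\mu)$, which gives PD.

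A choice is a sequence of at most $3t/m$ pairs, each consisting of an endpoint and a number $t_i$. There are at most $2^{4\mu\cdot3t/m}=2^{t/\lambda}$ such sequences. As every drop is at least $t$, this gives NB and the time bound. □

**Theorem 4.** *CLIQUE and HITTING SET parameterized by $t\log n$ have no nearly proper Turing kernels unless FPT = W[1]. For every $\eta>0$, they have no polynomial Turing kernels of overhead $O(k^{1-\eta})$ unless SH fails.*

*Proof.* Given an instance of TABLE CSP, take its $h$ entries as vertices or elements, and let $t:=g$. (Instances with $h<2$ are solved directly.) For CLIQUE, join entries of different constraints if they agree on their common variables.

For HITTING SET, include the list of every constraint as a set. For each link $(v,c,c')$, include the set of the entries of $c$ with $v=1$ and the entries of $c'$ with $v=0$. Observation 1 gives equivalence.

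In both cases the parameter is $\lceil g\log h\rceil$. Now apply Lemmas 2 and 6 and Corollary 1. □

### 4.5 Larger overhead

For two further problems, small instances can be solved directly in subexponential time. No recursion is needed, and a comparison of running times as in [19] tolerates much more overhead.

For the first problem we use a theorem of Gaspers [15, Theorem 27], which generalizes the refutation of the Exponential Time Hypothesis. Consider constraints over variables with finite domains. The *width* of a constraint is the sum of the logarithms of the domain sizes of its variables. If all widths are at most $B$ and they sum to $L$, then the satisfying assignments can be counted with
$$2^{O(L/\sqrt{\log(2+L/B)})}$$
arithmetic operations and evaluations of constraints. The arithmetic may be done modulo a power of two that exceeds the number of assignments.

**Theorem 5.** *TABLE CSP has no Turing kernel of size $2^{o(k)}$ and overhead $O(k)$ unless FPT = W[1].*

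*Proof.* Suppose it has one, and let $\mu:=q(k)=o(k)$. A query has width $O(k)$ and size at most $2^\mu$. We may assume that none of its lists is empty.

For every constraint $c$ with $|S_c|>\mu$, add a variable whose domain is the list of $c$. Split $S_c$ into at most $2|S_c|/\mu$ parts of at most $\mu$ variables. Replace $c$ by one constraint per part, stating that the part agrees with the entry selected by the new variable.

The new instance is equivalent. Its constraints have width at most $2\mu$, and their total width is $O(k)$. The cited theorem solves it in time $2^{O(k/\sqrt{\log(2+k/\mu)}+\mu)}=2^{o(k)}$. So TABLE CSP is subexponential, and Lemmas 1 and 2 give FPT = W[1]. □

The bound on the size is tight, since removing duplicate constraints and entries gives an ordinary kernel of size $2^{O(k)}$ and overhead zero.

The second problem is the halting problem for binary nondeterministic machines, which is WK[1]-complete [16].

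> BINARY NDTM HALTING
> **Instance:** A nondeterministic single-tape Turing machine with tape alphabet $\{0,1\}$, and an integer $k$.
> **Parameter:** $k$.
> **Question:** Started on the all-zero tape, can the machine halt within $k$ steps?

**Theorem 6.** *Unless FPT = W[1], BINARY NDTM HALTING has no Turing kernel of size $2^q$ and overhead $\gamma$ with $(k+\gamma(k))\,q(k)=o(k^2)$. In particular, it has no polynomial Turing kernel of overhead $O(k^{2-\varepsilon})$ for any $\varepsilon>0$.*

*Proof.* The problem satisfies H1. A machine with polynomially many states guesses the names of $r$ vertices and writes them on the tape. For every two names it sweeps the tape, stores both in its state, and enters an infinite loop unless they belong to adjacent vertices. If all tests succeed it halts, after $O(r^3\log N)$ steps.

We solve a query with step bound $\ell\ge1$ and size at most $2^\mu$ by the classical method of crossing sequences. Let $m:=\lceil\sqrt{\ell\mu}\,\rceil$. There are $m$ ways to cut the tape into blocks of $m$ cells, and each move of the head crosses a block boundary in exactly one of them. So for every run of at most $\ell$ steps, some way of cutting has at most $\ell/m$ crossings.

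Enumerate the way of cutting, the halting time, and the time, direction and resulting state of each crossing. There are $2^{O(\mu+\mu\ell/m)}$ choices. A choice prescribes, for each block, when and in which states the head enters and leaves it. Whether one block can behave as prescribed is a reachability question on $2^{m+O(\mu)}$ tuples, each consisting of a time, the contents of the block, a head position and a state. The blocks share no cells, so suitable behaviors of all blocks combine into a run.

The query is thus solved in time $2^{O(\sqrt{\ell\mu}+\mu)}$. With $\ell\le k+\gamma(k)$ and $\mu=q(k)$ this is $2^{o(k)}$. Hence the problem is subexponential, and Lemma 1 applies. □

## 5 Conclusions

Parameter descent gives lower bounds for fully adaptive Turing kernels from FPT ≠ W[1]. Each of our descents finds a part of the parameter that a small instance must spend on selecting its solution, and recovers that part at the price of a larger instance. It follows that a polynomial Turing kernel for SET COVER, if there is one, cannot keep the growth of the universe within $o(k/\log k)$ elements.

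The main open problem is to allow more overhead. For SET COVER, an algorithm with running time $2^{o(k)}$ on instances with polynomially many sets would exclude linear overhead, by the argument of Section 4.5. Arbitrary polynomial overhead would settle the conjecture of Hermelin et al., and we see no way to reach it by descent. We also know of no descent for CONNECTED VERTEX COVER, for MULTICOLORED PATH, or for CNF-SAT parameterized by the number of variables.
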